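\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}

\title{Asymptotic Unitary Equivalence of Nuclear Embeddings into $C^*$-algebras with Strict Comparison}
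\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a unital separable exact \CA{} satisfying the Universal Coefficient Theorem. Let $A$ be a unital simple infinite dimensional \CA{} with $T(A)\ne\emptyset$ and with strict comparison by its traces. We prove that two unital nuclear monomorphisms $\phi_1,\phi_2:C\to A$ are asymptotically unitarily equivalent exactly when they have the same $KK$-class, agree on traces, and have vanishing rotation invariant. The algebra $A$ need not be $\cZ$-stable, and its trace simplex is arbitrary. For full maps, simplicity of $A$ can be replaced by almost divisibility.

As applications we describe the asymptotically inner automorphisms of all unital finite classifiable \CA s, and we show that nuclear embeddings of $C$ into a II$_1$ factor are determined up to asymptotic unitary equivalence by the trace.
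\end{abstract}

\section{Introduction}

Computable invariants seldom determine a homomorphism of \CA s up to an inner automorphism. What they can decide is whether two homomorphisms $\phi_1,\phi_2:C\to A$ become conjugate in a limit. If the limit is taken along a sequence of unitaries, the maps are approximately unitarily equivalent. They are \emph{asymptotically unitarily equivalent} if there is a continuous path of unitaries $\{u_t:t\in[0,\infty)\}$ in $A$ with
$$\lim_{t\to\infty}u_t^*\phi_1(c)u_t=\phi_2(c)\quad\text{for all } c\in C.$$
The second relation is the finer one. It remembers $KK$ rather than $KL$, and in the presence of traces it remembers a secondary invariant, the rotation map.

For purely infinite simple targets, $KK$-theory is a complete invariant, by the theorems of Kirchberg and Phillips (see \cite{Ph}, \cite{Ga}). The finite case began with the work of Kishimoto and Kumjian \cite{KK} on automorphisms of simple A$\T$-algebras of real rank zero. Lin \cite{L1} proved that $KK$, traces and the rotation map classify unital monomorphisms from an AH-algebra into a separable simple \CA{} of tracial rank zero. Targets of tracial rank one were treated by Lin \cite{L2} and by Lin and Niu \cite{LN}. Gong, Lin and Niu \cite{GLN} reached maps between UHF-stable simple algebras of generalized tracial rank one. All of these results in the finite case rely on approximation by concrete building blocks, in the domain and in the target.

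For approximate unitary equivalence such approximations are no longer needed. Following Schafhauser \cite{Sc}, Carri\'on, Gabe, Schafhauser, Tikuisis and White \cite{CGSTW} classified embeddings of nuclear algebras satisfying the Universal Coefficient Theorem (UCT) into simple $\cZ$-stable algebras with strict comparison by traces. Without $\cZ$-stability, there are approximate uniqueness theorems for II$_1$ factors, due to Hua and White \cite{HW}, and for monotracial targets (see \cite{CHS}).

In this paper we prove the asymptotic theorem with no building blocks, no $\cZ$-stability and no condition on the trace simplex. Let $C$ be unital, separable and exact, and satisfy the UCT. Let $A$ be a unital \CA{} with $T(A)\neq\emptyset$ which has strict comparison with respect to $T(A)$ and an almost divisible Cuntz semigroup. Our main result (Theorem \ref{TM}) says that unital full nuclear homomorphisms $\phi_1,\phi_2:C\to A$ are asymptotically unitarily equivalent if and only if
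$$[\phi_1]=[\phi_2]\ \text{in } KK(C,A),\qquad \tau\circ\phi_1=\tau\circ\phi_2\ \text{for all }\tau\in T(A),\qquad \tilde\eta_{\phi_1,\phi_2}=0 .$$
When $A$ is simple and infinite dimensional, fullness means injectivity, and divisibility is automatic by a theorem of Thiel \cite{Th}. Strict comparison is then the only regularity hypothesis on $A$. The theorem contains the main theorem of \cite{L1} and covers the domains and targets of the extensions just mentioned. It also applies to all finite classifiable algebras, to II$_1$ factors, and to $C_r^*(\mathbb F_n)$. Some regularity of $A$ is needed, since unital embeddings of $\cZ$ are not unique in general \cite{Pa}. We do not remove the UCT.

The proof takes place in an algebra of paths in $A$, as in \cite{Ph}. We divide the problem along a trace-kernel extension, which is the strategy of \cite{Sc} and \cite{CGSTW}. In the ideal we use the $KK$-uniqueness theorem of Szab\'o \cite{Sz}, who anticipated that it would serve for targets which are not $\cZ$-stable. In the quotient we need a uniqueness theorem and a homotopy lemma in the uniform trace norm. Such uniqueness is proved in \cite{TC} using complemented partitions of unity, which we do not assume. The recent solutions of the Toms--Winter conjecture, \cite{OAI} and \cite{EHSSTW}, showed that for nuclear $A$ real rank zero of the tracial ultrapower is enough to pass from single traces to all traces. We apply that principle to a pair of maps into an algebra which need not be nuclear. The argument is modelled on Haagerup's use of random phases, a fourth moment bound and exhaustion \cite{Ha}. The phases are chosen one at a time, in the spirit of \cite{Po}. It remains to identify the obstruction left in the ideal with the $KK$-class and the rotation map, and this is done in Sections 7 and 8.

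The sections are arranged as follows. Section 2 fixes notation and states the results we quote. Section 3 recalls the rotation map and proves necessity. Section 4 concerns projections in the tracial sequence algebra. Sections 5 and 6 prove uniqueness and the homotopy lemma in the trace norm. Section 7 studies the path algebra. Section 8 contains the main theorem, and Section 9 the applications.

\section{Preliminaries}

\begin{NN}
Let $A$ be a unital \CA. Its tracial state space is $T(A)$, and traces are extended to matrices without normalization. We write $\rho_A:K_0(A)\to {\rm Aff}(T(A))$ for the pairing, $d_\tau(a)=\lim_n\tau(a^{1/n})$ for $a\geq0$, and
$$\|a\|_{2,\tau}=\tau(a^*a)^{1/2},\qquad \|a\|_2=\sup_{\tau\in T(A)}\|a\|_{2,\tau}.$$
We put $\ad u(a)=u^*au$, $\Her(b)=\overline{bAb}$ and $SA=C_0((0,1),A)$. A \emph{symmetry} is a self-adjoint unitary. A homomorphism into $A$ is \emph{full} if the image of each nonzero element generates $A$ as an ideal. Its composition with any tracial state is then faithful.

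We use two standard facts on Cuntz comparison of positive elements. If $a\precsim b$ and $\ep>0$, then $(a-\ep)_+=z^*z$ for some $z\in\overline{bA}$. If $\|a-b\|<\dt$, then $(a-\dt)_+\precsim b$.
\end{NN}

\begin{df}
Denote by $\cP$ the class of unital \CA s $A$ with $T(A)\ne\emptyset$ and the following two properties.
\begin{itemize}
\item[(P1)] \emph{Strict comparison.} If $a,b\in(A\otimes\mathcal K)_+$ and $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$, then $a\precsim b$.
\item[(P2)] \emph{Almost divisibility.} If $x'\ll x$ in the Cuntz semigroup of $A$ and $k\ge1$, then there is $y$ with $ky\le x$ and $x'\le(k+1)y$.
\end{itemize}
\end{df}

\begin{NN}\label{examples}
The class $\cP$ is closed under $A\mapsto M_k(A)$. By \cite[Corollary 2.4]{Th}, a unital simple infinite dimensional \CA{} with $T(A)\neq\emptyset$ and (P1) also has (P2). So $\cP$ contains the unital simple infinite dimensional algebras of tracial rank at most one, all II$_1$ factors, and $C^*_r(\mathbb F_n)$ for $n\ge2$ (\cite{AGKP}). It also contains every unital exact $\cZ$-stable algebra whose nonzero quotients all have a tracial state (\cite{Ro}).
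\end{NN}

\begin{NN}\label{hyp}
Let $C$ be unital, separable and exact, let $\phi:C\to A$ be a unital nuclear homomorphism, and let $\tau\in T(A)$. Then $\tau\circ\phi$ is an amenable trace on an exact algebra. Hence $\pi_{\tau\circ\phi}(C)''$ is hyperfinite (\cite[Sections 3.2 and 4.3]{Br}).
\end{NN}

\begin{NN}\label{UCT}
Let $C$ be separable and satisfy the UCT. For separable $D$ there is a natural exact sequence (\cite{RS})
$$0\to {\rm Ext}(K_*(C),K_{*+1}(D))\to KK(C,D)\to {\rm Hom}(K_*(C),K_*(D))\to0.$$
Consequently a homomorphism $D\to D'$ which is bijective on $K_*$ is bijective on $KK(C,\cdot)$, and an element of $KK(C,C)$ which is bijective on $K_*$ is invertible. Since $C$ is $KK$-equivalent to a commutative algebra, the natural map $KK_{\rm nuc}(C,D)\to KK(C,D)$ is bijective (\cite{Sk}). For nonseparable $D$ we read $KK(C,D)$ as the inductive limit over separable subalgebras.
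\end{NN}

A homomorphism $\af:C\to M(B)$ is \emph{weakly nuclear} if $b^*\af(\cdot)b$ is nuclear for each $b\in B$. Let $C^\dagger$ denote $C$ with a new unit adjoined.

\begin{thm}[Elliott--Kucerovsky, Szab\'o]\label{KKU}
Let $C$ be separable and let $B$ be separable and stable. Let $\af,\bt:C\to M(B)$ be weakly nuclear homomorphisms with $\af(c)-\bt(c)\in B$ for all $c$. Suppose that
\begin{itemize}
\item[\rm(a)] the induced unital homomorphism $C^\dagger\to M(B)/B$ is injective;
\item[\rm(b)] for each $x\in(\af(C)+\C1+B)\setminus B$, the algebra $\overline{xBx^*}$ contains a stable subalgebra which is full in $B$;
\item[\rm(c)] the class $[\af,\bt]$ is zero in $KK_{\rm nuc}(C,B)$.
\end{itemize}
Then there is a norm continuous path of unitaries $\{v_s:s\ge0\}$ in $1+B$ with $\lim_{s\to\infty}\|v_s^*\af(c)v_s-\bt(c)\|=0$ for all $c\in C$.
\end{thm}

Indeed, (a) and (b) say that the unitized extension is purely large. So $\af$ and $\bt$ are nuclearly absorbing by \cite[Theorem 6]{EK}; see also \cite[Section 4.2]{BG}. The conclusion is then \cite[Theorem C]{Sz}, for the trivial group and the weakly nuclear representations.

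\section{Rotation maps}

\begin{NN}\label{det}
Let $\zeta$ be a piecewise smooth path of unitaries in $M_k(A)$ and let $\tau\in T(A)$. Put
$$\Delta_\tau(\zeta)=\frac1{2\pi i}\int\tau(\zeta'(s)\zeta(s)^*)\,ds .$$
By \cite{dHS}, $\Delta_\tau$ is invariant under homotopies fixing the endpoints, so it extends to continuous paths. It is additive under concatenation and under pointwise products. In particular $\Delta_\tau(U^*\zeta U)=\Delta_\tau(\zeta)$ for every path of unitaries $U$. If $\zeta$ is a loop, then $\Delta_\tau(\zeta)$ is the value of $\tau$ on the class of $\zeta(0)^*\zeta$ in $K_1(SA)=K_0(A)$.
\end{NN}

\begin{df}
For unital homomorphisms $\phi_1,\phi_2:C\to A$, set
$$M_{\phi_1,\phi_2}=\{(f,c)\in C([0,1],A)\oplus C: f(0)=\phi_1(c),\ f(1)=\phi_2(c)\}$$
and $\pi_0(f,c)=c$. Assume $\tau\circ\phi_1=\tau\circ\phi_2$ for all $\tau\in T(A)$. The \emph{rotation map} (\cite{KK}, \cite{L1}) is the homomorphism
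$$R_{\phi_1,\phi_2}:K_1(M_{\phi_1,\phi_2})\to{\rm Aff}(T(A)),\qquad R_{\phi_1,\phi_2}([(f,c)])(\tau)=\Delta_\tau(f).$$
Its restriction to $K_1(SA)=K_0(A)$ is $\rho_A$. Let $\underline K$ denote total $K$-theory. As in \cite[Definition 3.4]{L1}, the notation $\tilde\eta_{\phi_1,\phi_2}=0$ means that there is $\theta\in{\rm Hom}_\Lambda(\underline K(C),\underline K(M_{\phi_1,\phi_2}))$ with $[\pi_0]\circ\theta={\rm id}$ and $R_{\phi_1,\phi_2}\circ\theta|_{K_1(C)}=0$.
\end{df}

The necessity of the invariants is known (\cite{KK}, \cite[Theorem 4.3]{L1}). We recall the argument.

\begin{prop}\label{nec}
Let $C$ be separable. If unital homomorphisms $\phi_1,\phi_2:C\to A$ are asymptotically unitarily equivalent, then they have the same $KK$-class, they agree on traces, and $\tilde\eta_{\phi_1,\phi_2}=0$.
\end{prop}

\begin{proof}
The statement on traces is clear. Parametrize the given path $u_s$ by $[1/2,1)$. Choose a path of unitaries $U_s\in M_2(A)$, $s\in[0,1)$, with $U_0=1$ and $U_s=\diag(u_s,u_{1/2}^*)$ for $s\geq1/2$. The function $s\mapsto U_s^*(\phi_1(c)\oplus0)U_s$ extends continuously to $s=1$, with value $\phi_2(c)\oplus0$. This gives a homomorphism $\Phi:C\to M_2(M_{\phi_1,\phi_2})$ with $\pi_0\Phi(c)=c\oplus0$, which is a homotopy from $\phi_1\oplus0$ to $\phi_2\oplus 0$. For a unitary $z\in M_k(C)$, the class $\Phi_*[z]$ is represented by $s\mapsto U_s^*(\phi_1(z)\oplus1)U_s$. On each $[0,r]$ with $r<1$ this path has $\Delta_\tau=0$, and the contribution of $[r,1]$ tends to $0$ as $r\to1$. So we may take $\theta=[\Phi]$.
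\end{proof}

\section{Projections in the tracial sequence algebra}

Throughout Sections 4--7, $A$ is in $\cP$. No novelty is claimed in this section; results of the same kind for tracial ultrapowers are in \cite{EHSSTW}. We give direct proofs in the form needed here.

\begin{NN}\label{diag}
Put $Q=\ell^\infty(A)/\{(a_n):\|a_n\|_2\to0\}$, and map $A$ into $Q$ by constant sequences. The algebra associated with $M_k(A)$ is $M_k(Q)$. Let $X\subset T(Q)$ be the set of traces $(a_n)\mapsto\lim_{n\to\omega}\tau_n(a_n)$, where $\tau_n\in T(A)$ and $\omega$ is a free ultrafilter. For self-adjoint $h=(h_n)$,
\begin{equation}\label{limsup}
\sup_{\tau\in X}\tau(h)=\limsup_n\sup_{\tau\in T(A)}\tau(h_n).
\end{equation}
On $Q$ we write $\|a\|_2=\sup_{\tau\in X}\|a\|_{2,\tau}$. This is a norm.

We shall use the following \emph{diagonal argument}. Impose on an element $y\in Q$ with $\|y\|\le r$ countably many conditions
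$$\sup_{\tau\in X}{\rm Re}\,\tau(P(y))\le\lambda,$$
where $P(y)$ is built from $y$, $y^*$ and fixed elements by algebraic operations and continuous functional calculus. An equation $P(y)=0$ can be put in this form. If each finite set of conditions can be met up to any $\ep>0$, then all can be met exactly. By (\ref{limsup}), it suffices to use the $k$-th approximate solution in the coordinates $n_k\le n<n_{k+1}$, with $n_k$ growing fast enough.
\end{NN}

\begin{lem}\label{small}
Let $b\in Q$ be a positive contraction and let $0<\dt<1/2$. There is a projection $p\in\Her(b)$, which is a sum of two equivalent orthogonal projections, such that $pbp\ge\dt p$ and
$$\tau(p)\ge\tau(g(b))$$
for all $\tau\in X$ and all continuous $g:[0,1]\to[0,1]$ vanishing on $[0,2\dt]$.
\end{lem}

\begin{proof}
Lift $b$ to positive contractions $b_n\in A$. Fix $n$ and put $k=2n$. Apply (P2) to $[(b_n-3\dt/2)_+]\ll[(b_n-\dt)_+]$. We obtain $d\in(A\otimes\mathcal K)_+$ and $\eta>0$ with
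$$k[d]\le[(b_n-\dt)_+],\qquad [(b_n-2\dt)_+]\le(k+1)[(d-2\eta)_+].$$
Choose $z$ with $z^*z=1_k\otimes(d-\eta)_+$ and $zz^*\in\Her((b_n-\dt)_+)$. Let $V$ be its polar part and let $d_0=\min\{1,(d-\eta)_+/\eta\}$. Then $\Gamma(m\otimes f)=V(m\otimes f(d_0))V^*$ defines a homomorphism
$$\Gamma:M_k\otimes C_0((0,1])\to\Her((b_n-\dt)_+).$$
If $f\ge0$, $f(1)=1$ and $\tau\in T(A)$, then $\tau\Gamma(e_{ii}\otimes f)\ge d_\tau((b_n-2\dt)_+)/(k+1)$.

Choose $f_1,\dots,f_n\in C_0((0,1])$ with values in $[0,1]$ and $f_j(1)=1$, so that the sets $\{0<f_j<1\}$ are disjoint. Put $v_n=\Gamma(\sum_je_{j,n+j}\otimes f_j)$. Then $v_n^2=0$, and for $\tau\in T(A)$,
\begin{gather*}
\tau(v_n^*v_n+v_nv_n^*)\ge\frac{k}{k+1}d_\tau((b_n-2\dt)_+),\\
\tau(v_n^*v_n-(v_n^*v_n)^2)=\tau\Gamma\Big(e_{11}\otimes\sum_j(f_j^2-f_j^4)\Big)\le\frac1k .
\end{gather*}
So $v=(v_n)$ is a partial isometry in $Q$ with $v^2=0$, and $p=v^*v+vv^*$ satisfies the trace inequality. Moreover $f(b)p=0$ for every continuous $f$ vanishing on $[\dt,1]$. This gives $p\in\Her(b)$ and $pbp\ge\dt p$.
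\end{proof}

\begin{prop}\label{RR0}
\begin{itemize}
\item[\rm(1)] Each projection of $Q$ is a sum of two equivalent orthogonal projections.
\item[\rm(2)] $Q$ has real rank zero.
\item[\rm(3)] The traces in $X$ identify $K_0(Q)$ with the real vector space of all functions $\tau\mapsto\tau(h)$ on $X$, where $h=h^*\in Q$.
\end{itemize}
\end{prop}

\begin{proof}
(1) If $b$ is a projection, Lemma \ref{small} gives $p\le b$ with $\tau(p)\geq\tau(b)$ on $X$. So $p=b$.

(2) Let $e_0,e_1\in Q$ be positive contractions with $e_1e_0=e_0$. We find a projection $p$ with $e_1p=p$ and $pe_0=e_0$. Taking $e_0$ and $e_1$ to be functions of a given positive element then shows that hereditary subalgebras have approximate units of projections, which is real rank zero.

Fix $0<\dt<1/2$ and start with $p_0=0$. Given a projection $p_j$ with $e_1p_j=p_j$, put $r_j=(1-p_j)e_0(1-p_j)$. Then $e_1r_j=r_j$. Let $p'$ be given by Lemma \ref{small} for $r_j$. It is orthogonal to $p_j$, and $e_1p'=p'$. With $p_{j+1}=p_j+p'$ we have, for $\tau\in X$,
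$$\tau(r_{j+1})=\tau(r_j)-\tau(p'r_j)\le\tau(r_j)-\dt\tau(p')\le\tau(r_j)-\dt(\tau(r_j)-2\dt).$$
Hence $\|(1-p_j)e_0\|_{2,\tau}^2\le\tau(r_j)\le2\dt+(1-\dt)^j$. The diagonal argument gives $p$.

(3) By (2), a positive contraction $h$ is close in norm to a combination of orthogonal projections with dyadic coefficients in $[0,1]$. By (1) and the diagonal argument, some projection has the same values on $X$ as $h$. A projection in $M_k(Q)$ has the same traces as the sum of its diagonal entries. So the range is as claimed.

For injectivity, replace $A$ by a matrix algebra over it, and let $p,q\in Q$ be projections with the same values on $X$. Lift them to positive contractions $p_n,q_n$. Then
$$\ep_n=\sup_{\tau\in T(A)}|d_\tau((p_n-1/3)_+)-d_\tau((q_n-1/2)_+)|\to0 .$$
By (P2) for $[1]\ll[1]$, for large $n$ there are $r_n\in A_+$ with $d_\tau(r_n)>\ep_n$ for all $\tau$ and with $\sup_\tau d_\tau(r_n)\to0$. By (P1), $(p_n-1/3)_+\precsim(q_n-1/2)_+\oplus r_n$. So there are $z_n\in\overline{(q_n-1/2)_+A}$ and $y_n\in\overline{r_nA}$ with
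$$z_n^*z_n+y_n^*y_n=2(p_n-1/2)_+ .$$
As $\|y_n\|_2\to0$, the element $z=(z_n)$ satisfies $z^*z=p$ and $zz^*\le q$. Since $q-zz^*$ vanishes on $X$, we get $zz^*=q$.
\end{proof}

\section{Uniqueness in the trace norm}

In this section $C$ is any unital separable \CA.

\begin{df}
A unital subalgebra $S\subset Q$ is \emph{hyperfinite} if $\pi_\tau(S)''$ is hyperfinite for every $\tau\in T(Q)$. That is, each finite subset of $\pi_\tau(S)''$ is approximately contained, for $\|\cdot\|_{2,\tau}$, in a finite dimensional subalgebra of it.
\end{df}

If $S$ is hyperfinite and $y\in Q\cap S'$ is normal, then $C^*(S,y)$ is hyperfinite. One adjoins finitely many spectral projections of $\pi_\tau(y)$ to the finite dimensional subalgebras.

\begin{lem}\label{null}
Let $G\subset Q$ be a unital finite dimensional subalgebra, let $\cS\subset Q$ be finite, and let $\ep>0$. There is a symmetry $w\in Q\cap G'$ with $|\tau(wz)|<\ep$ for all $z\in\cS$ and $\tau\in T(Q)$.
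\end{lem}

\begin{proof}
We may assume that $\cS$ consists of self-adjoint elements. Let $e^j_{ab}$ be matrix units for $G$, and put $z_j=\sum_ae^j_{1a}ze^j_{a1}$ for $z\in\cS$. Fix $j$. There is a finite partition of $e^j_{11}$ into projections $p_i$ such that each $p_iz_jp_i$ is within $\ep/2$ of a multiple of $p_i$ in norm. To obtain it, treat the elements of $\cS$ in turn, using real rank zero of the corners of the current partition. The estimates already achieved pass to subprojections.

Write $p_i=p_i'+p_i''$ with equivalent summands and put $w_j=\sum_i(p_i'-p_i'')$. Then $|\tau(w_jz_j)|\le\ep\tau(e^j_{11})/2$. The symmetry $w=\sum_{j,a}e^j_{a1}w_je^j_{1a}$ commutes with $G$, and $\tau(wz)=\sum_j\tau(w_jz_j)$.
\end{proof}

\begin{NN}\label{setting}
Until the end of Theorem \ref{TU}, $\phi,\psi:C\to Q$ are unital homomorphisms such that $\psi(C)$ is hyperfinite and $\tau\circ\phi=\tau\circ\psi$ for all $\tau\in T(Q)$. We write
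$$[x]_c=x\phi(c)-\psi(c)x .$$
\end{NN}

\begin{lem}\label{avg}
Let $\cF\subset C$ be finite and let $\ep>0$. There are unital finite dimensional subalgebras $G_1,\dots,G_N\subset Q$ and unitaries $u_1,\dots,u_N\in Q$ such that
$$\frac1N\sum_{k=1}^N\|[w_ku_k]_c\|_{2,\tau}^2<\ep$$
for all $c\in\cF$, all $\tau\in T(Q)$ and all symmetries $w_k\in Q\cap G_k'$. If $\phi=\psi$, one may take $u_k=1$.
\end{lem}

\begin{proof}
Given a unital finite dimensional $G\subset Q$, elements $g_c\in G$ for $c\in\cF$, and a unitary $u\in Q$, put
\begin{equation}\label{err}
a=\sum_{c\in\cF}\big(2|[u]_c|^2+8|\psi(c)-g_c|^2\big).
\end{equation}
For every symmetry $w\in Q\cap G'$, every $c\in\cF$ and every $\tau\in T(Q)$, we have $\|[wu]_c\|^2_{2,\tau}\le\tau(a)$.

We claim that for each single $\tau\in T(Q)$ the data can be chosen with $\tau(a)<\ep$. Put $M=\pi_\tau(Q)''$. The maps $\pi_\tau\phi$ and $\pi_\tau\psi$ agree on all normal traces of $M$. So $\pi_\tau\psi(c)\mapsto\pi_\tau\phi(c)$ extends to an isomorphism $\Theta$ of the generated von Neumann algebras which preserves these traces. Choose a unital finite dimensional $G_0\subset\pi_\tau\psi(C)''$ which approximately contains $\pi_\tau\psi(\cF)$. By comparison of projections in $M$, a unitary of $M$ conjugates $\Theta|_{G_0}$ to the inclusion of $G_0$. By Kaplansky's theorem, this unitary is close in $\|\cdot\|_{2,\tau}$ to the image of a unitary $u\in Q$. This makes the terms $\|[u]_c\|_{2,\tau}$ small. If $\phi=\psi$, take $u=1$.

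It remains to move $G_0$ into $Q$. The algebra $\ell^\infty(Q)$ has real rank zero and maps onto the tracial ultrapower $M^\omega$. Cones over finite dimensional algebras are projective, so the inclusion $G_0\subset M^\omega$ lifts to a contractive order zero map $\gamma:G_0\to\ell^\infty(Q)$. Put $h_j=\gamma(e^j_{11})$. By real rank zero, $e_{11}^j$ lifts to a projection $p_j\in\Her((h_j-1/2)_+)$. Put $v^j_a=\gamma(e^j_{a1})\max\{h_j,1/2\}^{-1}p_j$. The elements $v_a^j(v_b^j)^*$ are matrix units lifting those of $G_0$. A suitable coordinate of this lift, with the unit adjoined, is the required $G$. The claim follows.

By compactness there are $a_1,\dots,a_m$ of the form (\ref{err}) with $\min_i\tau(a_i)<\ep$ for every $\tau\in T(Q)$. The compact convex set $\{(\tau(a_i))_i:\tau\in T(Q)\}\subset\R^m$ is then disjoint from $[\ep,\infty)^m$. Separating these sets gives a convex combination of the $a_i$ whose traces are all less than $\ep$. We may take rational coefficients. Repeating the data according to the numerators proves the lemma.
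\end{proof}

\begin{lem}\label{partial}
Let $L\ge1$ and let $\cS$ be a finite subset of the unit ball of $Q$. There is $x\in Q$ with $\|x\|\le L$ and $[x]_c=0$ for all $c\in C$, such that
$$|\tau(xz)|\le12L^{-3},\qquad|\tau((x^*x-1)z)|\le12L^{-2}\qquad(z\in\cS,\ \tau\in X).$$
If $\phi=\psi$, then $x$ may be taken self-adjoint.
\end{lem}

\begin{proof}
Assume $1\in\cS$. Fix a finite set $\cF$ of self-adjoint elements of $C$ and $0<\ep<1/4$. Take $G_k$ and $u_k$ from Lemma \ref{avg}. We choose symmetries $w_k\in Q\cap G_k'$ successively, and put
$$v_k=w_ku_k,\qquad Y_k=N^{-1/2}(v_1+\dots+v_k),\qquad Y_0=0 .$$
Once $w_1,\dots,w_{k-1}$ are fixed, each of the quantities
$$\tau(v_kz),\quad\tau(v_j^*v_kz),\quad\tau(v_k^*v_jz),\quad\tau([v_j]_c^*[v_k]_c),\quad\tau(Y_{k-1}^*Y_{k-1}Y_{k-1}^*v_k),$$
with $j<k$, $z\in\cS$ and $c\in\cF$, has the form $\tau(w_kb)$. Here $b$ depends neither on $w_k$ nor on $\tau$. By Lemma \ref{null}, choose $w_k$ so that all of them have modulus at most $\ep/N^2$ for all $\tau\in T(Q)$.

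Put $Y=Y_N$. Expanding the sums gives $\|Y_{k-1}\|_{2,\tau}\le1$ for $k\le N$, and
\begin{equation}\label{Y}
|\tau(Yz)|\le\ep,\qquad|\tau((Y^*Y-1)z)|\le\ep,\qquad\|[Y]_c\|_{2,\tau}^2\le2\ep .
\end{equation}

Next expand $\tau(|Y_k|^4)$, using $Y_k=Y_{k-1}+N^{-1/2}v_k$. The four terms linear in $v_k$ add up to $4N^{-1/2}{\rm Re}\,\tau(Y_{k-1}^*Y_{k-1}Y_{k-1}^*v_k)\le1/N$. Eleven terms contain $v_k$ or $v_k^*$ at least twice. By the Cauchy--Schwarz inequality and $\|Y_{k-1}\|_{2,\tau}\le1$, each has modulus at most $1/N$. So $\tau(|Y_k|^4)\le\tau(|Y_{k-1}|^4)+12/N$, and
$$\tau(|Y|^4)\le12 .$$

Put $x=Y\min\{1,L/|Y|\}$, so that $\|x\|\le L$. For $t\geq 0$ we have $(t-L)_+\le t^4/L^3$ and $(t^2-L^2)_+\le t^4/L^2$. Hence
\begin{equation}\label{trunc}
\tau(|Y-x|)\le12L^{-3},\qquad\tau(|Y^*Y-x^*x|)\le12L^{-2}.
\end{equation}
Let $f(t)=\max\{-L,\min\{t,L\}\}$ and $H=\left(\begin{smallmatrix}0&Y^*\\Y&0\end{smallmatrix}\right)$. Then $f(H)=\left(\begin{smallmatrix}0&x^*\\x&0\end{smallmatrix}\right)$. Left and right multiplication by $H$ are commuting self-adjoint operators on $L^2(M_2(Q),\tau)$, and $f$ is $1$-Lipschitz. Therefore $\|[f(H),m]\|_{2,\tau}\le\|[H,m]\|_{2,\tau}$ for all $m\in M_2(Q)$. Taking $m=\phi(c)\oplus\psi(c)$ gives $\|[x]_c\|_{2,\tau}\le\|[Y]_c\|_{2,\tau}$ for $c\in\cF$.

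By (\ref{Y}) and (\ref{trunc}), $x$ meets the requirements approximately. If $\phi=\psi$, then $Y$ and $x$ are self-adjoint. The diagonal argument completes the proof.
\end{proof}

\begin{thm}\label{TU}
Let $\phi$ and $\psi$ be as in \ref{setting}, and let $\cS\subset Q$ be separable. There is a unitary $y\in Q$ with $y\phi(c)=\psi(c)y$ for all $c\in C$, and with $\tau(yz)=0$ for all $z\in\cS$ and $\tau\in X$. If $\phi=\psi$, then $y$ may be taken to be a symmetry.
\end{thm}

\begin{proof}
Let $0<\ep<1$. By the diagonal argument we may assume that $\cS$ is a finite set of contractions. It then suffices to find a contraction $y$ with $[y]_c=0$ for all $c$, self-adjoint if $\phi=\psi$, such that
$$d(y):=\sup_{\tau\in X}\tau(1-y^*y)<\ep\quad\text{and}\quad|\tau(yz)|\le\ep\quad(z\in\cS,\ \tau\in X).$$
Note that $y^*y=1$ forces $yy^*=1$, since $\|\cdot\|_2$ is a norm. Fix $L$ with $L^2\ge288/\ep^3$.

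Suppose that $y$ is a contraction with $[y]_c=0$ for all $c$. Then $|y|$ commutes with $\phi(C)$, and $|y^*|$ commutes with $\psi(C)$. Define $\phi',\psi':C\otimes C([0,1])\to Q$ by
$$\phi'(c\otimes f)=\phi(c)f(|y|),\qquad\psi'(c\otimes f)=\psi(c)f(|y^*|).$$
The range of $\psi'$ is hyperfinite. For $m\ge1$ and every $\tau\in T(Q)$,
$$\tau(\phi(c)(y^*y)^m)=\tau(y\phi(c)(y^*y)^{m-1}y^*)=\tau(\psi(c)(yy^*)^m).$$
So $\phi'$ and $\psi'$ agree on $T(Q)$. Put $g=1-|y|$. Apply Lemma \ref{partial} to $\phi'$, $\psi'$ and the set $g\cS\cup\{gy^*,g^2\}$. We obtain $x$ with $[x]_c=0$ and $x|y|=|y^*|x$. Put
$$y'=y+L^{-1}xg .$$
Then $[y']_c=0$. If $\phi=\psi$ and $y=y^*$, then $\phi'=\psi'$, so $x$ and $y'$ can be taken self-adjoint.

To see that $y'$ is a contraction, put $H=\left(\begin{smallmatrix}0&y^*\\y&0\end{smallmatrix}\right)$ and $K=L^{-1}\left(\begin{smallmatrix}0&x^*\\x&0\end{smallmatrix}\right)$. The self-adjoint contraction $K$ commutes with $|H|$. So $\pm H\le|H|$ and $\pm K(1-|H|)\le1-|H|$. Thus $H+K(1-|H|)$ is a contraction, and $y'$ is its lower left entry.

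For $\tau\in X$ we have
\begin{align*}
\tau(y'^*y')&=\tau(y^*y)+2L^{-1}{\rm Re}\,\tau(xgy^*)+L^{-2}\tau(x^*xg^2)\\
&\ge\tau(y^*y)+L^{-2}\tau(g^2)-36L^{-4}.
\end{align*}
Since $g\ge(1-y^*y)/2$, we have $\tau(g^2)\ge\tau(g)^2\ge\tau(1-y^*y)^2/4$. The function $t-t^2/(4L^2)$ is increasing on $[0,1]$, so
$$d(y')\le d(y)-\frac{d(y)^2}{4L^2}+\frac{36}{L^4}.$$
If $d(y)\ge\ep$, this gives $d(y')\le d(y)-\ep^2/(8L^2)$. Also $|\tau(y'z)-\tau(yz)|\le12L^{-4}$ for $z\in\cS$.

Start with $y=0$ and repeat this step until $d(y)<\ep$. At most $8L^2/\ep^2$ steps are needed. At the end $|\tau(yz)|\le96/(\ep^2L^2)\le\ep$.
\end{proof}

\begin{cor}\label{log}
Let $S\subset Q$ be a separable hyperfinite subalgebra. Every unitary $v\in Q\cap S'$ equals $e^{ih}$ for some self-adjoint $h\in Q\cap S'$ with $\|h\|\le\pi$. In particular $K_1(Q)=0$.
\end{cor}

\begin{proof}
Fix $m\ge1$ and $0<\ep<1$, and put $S_0=C^*(S,v)$. By Theorem \ref{TU}, choose successively symmetries $r_j\in Q\cap S_{j-1}'$ with $\tau(r_jz)=0$ for $z\in S_{j-1}$ and $\tau\in X$, and put $S_j=C^*(S_{j-1},r_j)$. Each $S_j$ is hyperfinite. The products $\prod_{j\le m}(1\pm r_j)/2$ are projections $p_1,\dots,p_{2^m}\in Q\cap S_0'$ with sum $1$, and $\tau(p_lz)=2^{-m}\tau(z)$ for $z\in S_0$ and $\tau\in X$.

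Choose disjoint closed arcs $I_1,\dots,I_{2^m}$ in $\{e^{it}:\pi-\ep<t<\pi\}$. Choose continuous $f_l:\T\to[-\pi-\ep,\pi]$ with $e^{if_l(\zeta)}=\zeta$ for $\zeta\notin I_l$. Put $h=\sum_lp_lf_l(v)\in Q\cap S'$. For $\tau\in X$,
$$\|e^{ih}-v\|_{2,\tau}^2=2^{-m}\sum_l\tau(|e^{if_l(v)}-v|^2)\le4\cdot2^{-m}.$$
Replacing $h$ by $\max\{h,-\pi\}$ changes $e^{ih}$ by at most $\ep$. Now use the diagonal argument. For the last assertion, take $S=\C$ and replace $A$ by $M_k(A)$.
\end{proof}

\section{Homotopy in the trace norm}

In this section $C$ is unital, separable and exact. If $\phi:C\to A$ is a unital nuclear homomorphism, the image of $\phi(C)$ in $Q$ is hyperfinite by \ref{hyp}.

The next lemma takes the place of the Basic Homotopy Lemma used in \cite{L1}. It is important that $\eta$ may be chosen after $\dt$.

\begin{lem}\label{BHL}
Let $\phi:C\to A$ be a unital nuclear homomorphism, let $\cF$ be a finite subset of the unit ball of $C$, and let $\ep>0$. There are a finite subset $\cG$ of the unit ball and $\dt>0$ with the following property. If $v\in U(A)$ satisfies $\|[v,\phi(c)]\|_2<\dt$ for $c\in\cG$, and if $\eta>0$, then there is a norm continuous path of unitaries $\{v_s:s\in[0,1]\}$ in $A$ with
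$$v_0=1,\qquad\|v_1-v\|_2<\eta,\qquad\|[v_s,\phi(c)]\|_2<\ep\quad(c\in\cF,\ s\in[0,1]).$$
\end{lem}

\begin{proof}
There are $\cG$ and $\dt$ such that for each such $v$ some self-adjoint $h\in A$ satisfies
$$\|e^{ih}-v\|_2<\ep/8,\qquad\|[h,\phi(c)]\|_2<\ep/2\quad(c\in\cF).$$
Otherwise a sequence of counterexamples would define a unitary in $Q\cap\phi(C)'$ which contradicts Corollary \ref{log}.

Put $w=e^{-ih}v$. By Corollary \ref{log}, $w=e^{i\tilde k}$ in $Q$ for a self-adjoint $\tilde k$ with $\|\tilde k\|\le\pi$. Then $\|\tilde k\|_2\le\frac\pi2\|1-w\|_2<\ep/4$. A late term $k$ of a self-adjoint lift of $\tilde k$ satisfies $\|k\|_2<\ep/4$ and $\|e^{ik}-w\|_2<\eta$. Put $v_s=e^{ish}e^{isk}$. Then $\|v_1-v\|_2<\eta$, and
$$\|[v_s,\phi(c)]\|_2\le\|[h,\phi(c)]\|_2+2\|k\|_2<\ep\quad(c\in\cF).\qedhere$$
\end{proof}

\begin{prop}\label{path}
Let $\phi_1,\phi_2:C\to A$ be unital nuclear homomorphisms which agree on $T(A)$. There is a norm continuous path of unitaries $\{u(t):t\ge0\}$ in $A$ such that, as $t\to\infty$,
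$$\|u(t)^*\phi_1(c)u(t)-\phi_2(c)\|_2\to0\quad(c\in C),\qquad\sup_{0\le s\le1}\|u(t+s)-u(t)\|\to0 .$$
\end{prop}

\begin{proof}
Let $\cF_n$ be increasing finite sets with dense union in the unit ball of $C$. Let $\cG_n$ and $\dt_n$ be given by Lemma \ref{BHL} for $\phi_2$, $\cF_n$ and $2^{-n}$. We may assume $\cF_n\subset\cG_n\subset\cG_{n+1}$ and $\dt_{n+1}\le\dt_n\le2^{-n}$.

By Theorem \ref{TU}, $\phi_1$ and $\phi_2$ are unitarily equivalent in $Q$. Unitaries of $Q$ are exponentials, so they lift to unitaries. Hence there are $V_n\in U(A)$ with $\|V_n^*\phi_1(c)V_n-\phi_2(c)\|_2<\dt_n/4$ on $\cG_n$. Put $u(1)=V_1$. Suppose that $u$ is defined on $[1,n]$ and that
\begin{equation}\label{ind}
\|u(n)^*\phi_1(c)u(n)-\phi_2(c)\|_2<\dt_n/2\quad(c\in\cG_n).
\end{equation}
Then $v=u(n)^*V_{n+1}$ satisfies $\|[v,\phi_2(c)]\|_2<\dt_n$ on $\cG_n$. Apply Lemma \ref{BHL} with $\eta=\dt_{n+1}/8$, and put $u(n+s)=u(n)v_s$. We have $\|u(n+1)-V_{n+1}\|_2<\dt_{n+1}/8$, so (\ref{ind}) holds for $n+1$. On $[n,n+1]$ the error on $\cF_n$ is less than $2^{1-n}$. This proves the first limit.

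Choose $1=t_0<t_1<\cdots$ tending to infinity, so that the oscillation of $u$ on $[t_j,t_{j+1}]$ tends to zero. Reparametrizing $[t_j,t_{j+1}]$ by $[j,j+1]$ gives the second limit.
\end{proof}

\section{The path algebra}

\begin{NN}
Let $E$ be the algebra of bounded uniformly continuous functions $[0,\infty)\to A$, modulo $C_0([0,\infty),A)$. It contains $A$ as the constant functions. Let $I\subset E$ be the ideal given by the functions with $\|f(t)\|_2\to0$. The shift $\sigma((a_n))=(a_{n+1})$ is an automorphism of $Q$ which preserves $X$. Put
$$F=\{g\in C([0,1],Q):g(1)=\sigma(g(0))\}.$$
The formula $q(f)(s)=(f(n+s))_n$ defines an extension
$$0\to I\to E\stackrel{q}{\to}F\to0 .$$
The kernel is $I$ by uniform continuity. For surjectivity, lift $g\in F$ to $(g_n)\in C([0,1],\ell^\infty(A))$. Replace $g_n(s)$ by $g_n(s)+s(g_{n+1}(0)-g_n(1))$, which does not change $g$, and concatenate. We regard the fixed point algebra $Q^\sigma$ as the constant functions in $F$.
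\end{NN}

\begin{lem}\label{KF}
The groups $K_0(F)$ and $K_1(F)$ are divisible. Evaluation at $0$ induces an injection $K_0(F)\to K_0(Q)$. The map $K_1(Q^\sigma)\to K_1(F)$ is zero.
\end{lem}

\begin{proof}
Since $K_1(Q)=0$, the extension $0\to SQ\to F\to Q\to0$ gives an exact sequence
$$0\to K_0(F)\to K_0(Q)\stackrel{\sigma_*-1}{\longrightarrow}K_0(Q)\to K_1(F)\to0 .$$
By Proposition \ref{RR0}, $K_0(Q)$ is a rational vector space. The first two assertions follow.

Let $w\in M_k(Q^\sigma)$ be a unitary. Write $w=e^{2\pi ih}$ with $h=h^*\in M_k(Q)$. Then also $w=e^{2\pi i\sigma(h)}$. The function $H(s)=(1-s)h+s\sigma(h)$ belongs to $M_k(F)$. The function $\zeta=w^*e^{2\pi iH}$ is a loop based at $1$, with $\Delta_\tau(\zeta)=\tau(\sigma(h))-\tau(h)$. By Proposition \ref{RR0}, there is $y\in K_0(Q)$ with $\tau(y)=\tau(h)$ on $X$, and the class of $\zeta$ in $K_1(SQ)=K_0(Q)$ is $\sigma_*y-y$. So $[\zeta]=0$ in $K_1(F)$, and $[w]=[e^{2\pi iH}]=0$.
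\end{proof}

\begin{lem}\label{comp}
Let $x\in E_+$ satisfy $\liminf_{t\to\infty}\inf_{\tau\in T(A)}\tau(x(t))>0$. Then $e\precsim x$ in $E$ for every $e\in I_+$. The same holds for $M_2(E)$ and $M_2(I)$.
\end{lem}

\begin{proof}
The last statement follows by replacing $A$ with $M_2(A)$. Represent $x$ and $e$, after scaling, by uniformly continuous paths of positive contractions. Choose $\dt>0$ with $\tau(x(t))\ge3\dt$ for all $\tau$ and all large $t$. Fix $\ep>0$ and put $K=(\dt\ep)^{-2}$. Choose $r>0$ such that
$$\|x(t)-x(t')\|<\dt\ep,\qquad\|e(t)-e(t')\|<\ep\qquad\text{for }|t-t'|\le r .$$
Write $x_k=x(kr)$ and $e_k=e(kr)$. Choose $k_0$ so that for $k\geq k_0$ and all $\tau\in T(A)$,
$$\tau(x_k)\ge3\dt,\qquad K\tau(e_{k-1})<\dt,\qquad\tau(e_k)<\dt\ep .$$

Put $z_{k_0-1}=0$. We construct $z_k\in A$ for $k\geq k_0$ with
\begin{equation}\label{zk}
z_k^*z_k=(e_k-2\ep)_+,\qquad z_k^*x_kz_k\ge\dt z_k^*z_k,\qquad\|z_k^*x_kz_{k-1}\|\le\dt\ep .
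\end{equation}
Given $z_{k-1}$, put $w=x_kz_{k-1}$ and $b=(x_k-Kww^*-\dt)_+$. Then $\|b\|\le1$ and $\tau(ww^*)\le\tau(e_{k-1})$. Hence
$$d_\tau(b)\ge\tau(b)\ge\tau(x_k)-K\tau(ww^*)-\dt>\dt>d_\tau((e_k-\ep)_+).$$
By (P1), there is $z_k\in\overline{bA}$ with $z_k^*z_k=(e_k-2\ep)_+$. The negative part of $x_k-Kww^*-\dt$ annihilates $z_k$. Therefore
$$z_k^*x_kz_k\ge\dt z_k^*z_k+Kz_k^*ww^*z_k ,$$
and (\ref{zk}) follows.

Let $f_k$ be the piecewise linear partition of unity with $f_k(kr)=1$ and support $[(k-1)r,(k+1)r]$. Then $y(t)=\sum_{k\geq k_0}f_k(t)^{1/2}z_k$ defines an element $y\in E$. Let $t\in[(k-1)r,kr]$ with $k>k_0$. For $j=k-1$ and $j=k$, (\ref{zk}) gives $z_j^*x(t)z_j\ge\dt(e(t)-4\ep)$. It also gives $\|z_k^*x(t)z_{k-1}\|\le2\dt\ep$. Hence $y^*xy\ge\dt(e-6\ep)$ in $E$. Compressing by $(e-6\ep)_+^{1/2}$ shows that $(e-6\ep)_+\precsim x$. As $\ep$ is arbitrary, $e\precsim x$.
\end{proof}

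\section{The Main Theorem}

We first isolate the $KK$-theoretic step. Consider any extension $0\to I\to E\stackrel q\to F\to0$ and homomorphisms $\af,\bt:C\to E$ with $q\af=q\bt$. Through $E\to M(I)$ they define a class $[\af,\bt]\in KK(C,I)$. There is also a homomorphism
$$\ell:M_{\af,\bt}\to C(\T,F),\qquad\ell(f,c)=q\circ f .$$
Let $\partial:K_i(C(\T,F))\to K_i(SF)=K_{1-i}(F)$ be the natural projection whose kernel is the image of the constant loops.

\begin{lem}\label{vanish}
Suppose that $C$ and $E$ are separable, that $C$ satisfies the UCT, and that $K_*(F)$ is divisible. Suppose that there is a graded homomorphism $\theta:K_*(C)\to K_*(M_{\af,\bt})$ with $(\pi_0)_*\theta={\rm id}$ and $\partial\ell_*\theta=0$. Then $[\af,\bt]=0$ in $KK(C,I)$.
\end{lem}

\begin{proof}
Lift $\theta$ to $\xi\in KK(C,M_{\af,\bt})$. By \ref{UCT}, $(\pi_0)_*\xi$ is invertible. Multiplying $\xi$ by its inverse does not change the map on $K$-theory. So we may assume $(\pi_0)_*\xi=[{\rm id}_C]$. Put
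\begin{align*}
N&=\{f\in C([0,1],E):qf(0)=qf(1)\},\\
N_1&=\{(x,g)\in E\oplus C(\T,F):q(x)=g(0)\}.
\end{align*}
The map $\nu:N\to N_1$, $\nu(f)=(f(0),q\circ f)$, is surjective. Its kernel $C_0((0,1],I)$ is contractible. So $\nu$ is bijective on $K_*$, and hence on $KK(C,\cdot)$.

Define $\mu:M_{\af,\bt}\to N$ by $\mu(f,c)=f$, and let $\bar\af:C\to N$ send $c$ to the constant path $\af(c)$. Put $\kappa=\nu_*(\mu_*\xi-[\bar\af])$. The extension $0\to SF\to N_1\to E\to0$ splits, and $\kappa$ has image $[\af]-[\af]=0$ in $KK(C,E)$. So $\kappa$ comes from $KK(C,SF)$, and there it induces $\partial\ell_*\theta=0$ on $K$-theory. The Ext term of the UCT vanishes by divisibility. Thus $\kappa=0$, and $\mu_*\xi=[\bar\af]$ in $KK(C,N)$.

Let $P=\{(x,y)\in E\oplus E:q(x)=q(y)\}$ and apply $(\ev_0,\ev_1):N\to P$. We find that the homomorphisms $(\af,\bt)$ and $(\af,\af)$ have the same class in $KK(C,P)$. The two coordinate maps $P\to M(I)$ form a Cuntz pair. Its pull-backs along these two homomorphisms are $[\af,\bt]$ and $[\af,\af]=0$.
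\end{proof}

\begin{thm}\label{TM}
Let $C$ be a unital separable exact \CA{} which satisfies the UCT, and let $A\in\cP$. Let $\phi_1,\phi_2:C\to A$ be unital full nuclear homomorphisms. The following are equivalent.
\begin{itemize}
\item[\rm(1)] There is a continuous path of unitaries $\{u_t:t\in[0,\infty)\}\subset A$ with $\lim_{t\to\infty}\ad u_t\circ\phi_1(c)=\phi_2(c)$ for all $c\in C$.
\item[\rm(2)] $[\phi_1]=[\phi_2]$ in $KK(C,A)$, $\tau\circ\phi_1=\tau\circ\phi_2$ for all $\tau\in T(A)$, and $\tilde\eta_{\phi_1,\phi_2}=0$.
\item[\rm(3)] $\tau\circ\phi_1=\tau\circ\phi_2$ for all $\tau\in T(A)$, and the group homomorphisms
$$(\pi_0)_*:K_0(M_{\phi_1,\phi_2})\to K_0(C),\qquad(\pi_0)_*:\ker R_{\phi_1,\phi_2}\to K_1(C)$$
are split surjections.
\end{itemize}
\end{thm}

\begin{proof}
Proposition \ref{nec} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is immediate. Assume (3). Let $\theta:K_*(C)\to K_*(M_{\phi_1,\phi_2})$ be a right inverse of $(\pi_0)_*$ with $R_{\phi_1,\phi_2}\theta(K_1(C))=0$. Let $E$, $I$ and $F$ be as in Section 7.

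The path of Proposition \ref{path} defines a unitary $u\in E$ with $q(u)\in Q^\sigma$. Put
$$\af=\ad u\circ\phi_1,\qquad\bt=\phi_2 ,$$
regarded as maps into $E$. Then $q\af=q\bt$.

\medskip\noindent\emph{Step 1: the obstruction vanishes.}
Let $U_s$, $s\in[0,1]$, be a path of unitaries in $M_2(C^*(u))$ from $\diag(u,u^*)$ to $1$. Define a homomorphism $\Psi:M_{\phi_1,\phi_2}\to M_2(M_{\af,\bt})$ by
$$\Psi(f,c)=\big(s\mapsto U_s^*(f(s)\oplus0)U_s,\ c\oplus0\big).$$
Then $\theta'=\Psi_*\theta$ is a right inverse of $(\pi_0)_*:K_*(M_{\af,\bt})\to K_*(C)$. We claim that $\partial\ell_*\theta'=0$.

The range of $\ell\Psi$ lies in $M_2(C(\T,Q^\sigma))$. So on $K_0$ the map $\partial\ell_*\Psi_*$ factors through $K_1(Q^\sigma)\to K_1(F)$, which is zero by Lemma \ref{KF}.

Next let $(f,c)$ be a unitary in a matrix algebra over $M_{\phi_1,\phi_2}$. The image of $\partial\ell_*\Psi_*[(f,c)]$ under $K_0(F)\to K_0(Q)$ is the class of the loop
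$$s\mapsto\ev_0\,q\big(U_s^*(f(s)\oplus1)U_s\big).$$
By \ref{det}, its value at $\tau\in X$ is $\Delta_\tau(f)=R_{\phi_1,\phi_2}([(f,c)])(\tau|_A)$. This is zero if $[(f,c)]\in\theta(K_1(C))$. By Proposition \ref{RR0} and Lemma \ref{KF}, these values determine elements of $K_0(F)$. The claim follows.

\medskip\noindent\emph{Step 2: a separable subextension.}
Choose a separable unital subalgebra $A_0\subset A$ into which $\phi_1$ and $\phi_2$ are nuclear. $K$-theory commutes with the inductive limit over separable subalgebras, and $K_*(C)$ is countable. So there is a separable $E_1\subset E$, containing $A_0$ and $u$, such that $\theta'$ lifts to a homomorphism into the $K$-theory of the mapping torus formed in $E_1$. Enlarging $E_1$, we may assume that $\partial\ell_*\theta'=0$ already in $K_*(q(E_1))$.

We construct separable algebras $E_1\subset E_2\subset\cdots\subset E$. Given $E_n$, put
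$$B_n=M_2(I\cap E_n),\qquad D_n=\{\phi_2(c)\oplus\lambda1:c\in C,\ \lambda\in\C\}+B_n .$$
Choose countable dense subsets of $(D_n)_+$ and $(B_n)_+$, containing those chosen earlier. Let $x$ and $e$ belong to these two sets respectively, and let $\dt$ be rational with $0<\dt<\|q(x)\|$. Then $q((x-\dt)_+)=q(\phi_2(c)\oplus\lambda1)$ with $c\ge0$ and $\lambda\ge0$ not both zero. Since $\phi_2$ is full, $\inf_{\tau\in T(A)}\tau(\phi_2(c))+\lambda>0$. By Lemma \ref{comp}, $e\precsim(x-\dt)_+$ in $M_2(E)$.

Choose $E_{n+1}$ so that these countably many subequivalences hold in $M_2(E_{n+1})$. By Lemma \ref{KF}, we may also arrange that each element of $K_*(q(E_n))$ becomes divisible by every positive integer in $K_*(q(E_{n+1}))$.

Let $E_\infty$, $B$ and $D$ be the closures of the unions of the $E_n$, $B_n$ and $D_n$. Then $B=M_2(I\cap E_\infty)$, and $K_*(q(E_\infty))$ is divisible. By Lemma \ref{vanish} and \ref{UCT},
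\begin{equation}\label{zero}
[\af\oplus0,\bt\oplus0]=0\quad\text{in }KK_{\rm nuc}(C,B).
\end{equation}
Moreover,
\begin{equation}\label{large}
e\precsim x\ \text{ in }M_2(E_\infty)\qquad\text{for all }e\in B_+\text{ and }x\in D_+\setminus B .
\end{equation}
To see this, take $x_0$ in one of the chosen dense sets and a rational $\dt$ with $\|x-x_0\|<\dt<\|q(x_0)\|$. Then $(x_0-\dt)_+\precsim x$, and a dense set of elements of $B_+$ is Cuntz below $(x_0-\dt)_+$.

\medskip\noindent\emph{Step 3: uniqueness in $E$.}
We claim that there is a continuous path of unitaries $v_s\in1+B$ with
\begin{equation}\label{vs}
\lim_{s\to\infty}v_s^*(\af(c)\oplus0)v_s=\bt(c)\oplus0\quad(c\in C).
\end{equation}
If $B=0$, then $\af=\bt$ and $v_s=1$ will do. Otherwise we verify the hypotheses of Theorem \ref{KKU}. The two maps are nuclear into $M_2(E_\infty)$, hence weakly nuclear into $M(B)$. Condition (c) is (\ref{zero}).

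By (\ref{large}), no element of $D_+\setminus B$ annihilates $B$. So $D$ acts faithfully on $B$. As $D/B\cong C\oplus\C=C^\dagger$, condition (a) holds.

For (b) we use a standard argument (compare \cite[Proposition 4.14]{BG}). It suffices to treat $x\in D_+\setminus B$. By (\ref{large}), $H=\overline{xBx}$ is full in $B$. Let $a,e\in H_+$ be contractions with $ea=a$. Then $x'=(1-e)x(1-e)$ lies in $D_+\setminus B$ and in $\overline{xDx}$, and it is orthogonal to $a$. By (\ref{large}), for each $\ep>0$ there is $z\in\overline{x'M_2(E_\infty)}$ with $z^*z=(a-\ep)_+$. Then $z\in H$, and $zz^*$ is orthogonal to $a$. By the criterion of Hjelmborg and R{\o}rdam \cite[Theorem 2.1]{HR}, $H$ is stable. This proves (b), and the case $x=1$ shows that $B$ is stable. Theorem \ref{KKU} now gives (\ref{vs}).

\medskip\noindent\emph{Step 4: return to $A$.}
Taking $c=1$ in (\ref{vs}) shows that $v_s$ asymptotically commutes with $1\oplus0$. Let $a_s\in E$ be the product of $u$ with the upper left entry of $v_s$. Let $(c_j)$ be dense in $C$. For $a$ in $A$ or in $E$, put
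$$\omega_n(a)=\max\big\{\|a^*a-1\|,\ \|aa^*-1\|,\ \|a^*\phi_1(c_j)a-\phi_2(c_j)\|\ (j\le n)\big\}.$$
There are $s_1<s_2<\cdots$ tending to infinity with $\omega_n(a_s)<1/n$ for $s\ge s_n$.

Lift $s\mapsto a_s$ to a norm continuous path $s\mapsto a(s,\cdot)$ of bounded continuous functions $[0,\infty)\to A$. By compactness of $[s_n,s_{n+1}]$, there is $T_n$ such that $\omega_n(a(s,t))<2/n$ for $s\in[s_n,s_{n+1}]$ and $t\ge T_n$. Choose a continuous function $t(s)$ with $t(s)\ge T_n$ on $[s_n,s_{n+1}]$. For $s\ge s_3$ the elements $a(s,t(s))$ are invertible. Their unitary parts form a continuous path in $A$ as required in (1).
\end{proof}

\section{Applications}

In this section $C$ is a unital separable exact \CA{} which satisfies the UCT. If $C$ is nuclear, the nuclearity of the maps below is automatic.

\begin{thm}\label{simple}
Let $A$ be a unital simple infinite dimensional \CA{} with $T(A)\ne\emptyset$ and with strict comparison {\rm(P1)}. Two unital nuclear monomorphisms $\phi_1,\phi_2:C\to A$ are asymptotically unitarily equivalent if and only if $[\phi_1]=[\phi_2]$ in $KK(C,A)$, $\tau\circ\phi_1=\tau\circ\phi_2$ for all $\tau\in T(A)$, and $\tilde\eta_{\phi_1,\phi_2}=0$.
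\end{thm}

\begin{proof}
The maps are full, and $A\in\cP$ by \ref{examples}. Apply Theorem \ref{TM}.
\end{proof}

\begin{cor}
Let $A$ be a unital separable simple nuclear $\cZ$-stable \CA{} which satisfies the UCT and has a tracial state. A unital endomorphism $\af$ of $A$ is asymptotically inner if and only if $[\af]=[{\rm id}_A]$ in $KK(A,A)$, $\tau\circ\af=\tau$ for all $\tau\in T(A)$, and $\tilde\eta_{{\rm id}_A,\af}=0$.
\end{cor}

\begin{proof}
Apply Theorem \ref{simple} to ${\rm id}_A$ and $\af$.
\end{proof}

\begin{cor}
Let $A\in\cP$ and suppose that $K_1(C)$ is a torsion group. Two unital full nuclear homomorphisms $C\to A$ are asymptotically unitarily equivalent if and only if they have the same $KK$-class and agree on traces. In particular, any two unital embeddings of $\cZ$ into $A$ are asymptotically unitarily equivalent.
\end{cor}

\begin{proof}
The extension $0\to SA\to M_{\phi_1,\phi_2}\to C\to0$ is semisplit, with class $\pm([\phi_2]-[\phi_1])$. If this class is zero, then $[{\rm id}_C]$ lifts to $KK(C,M_{\phi_1,\phi_2})$, and $(\pi_0)_*$ has a right inverse $\theta$. Since ${\rm Aff}(T(A))$ is torsion free, $R_{\phi_1,\phi_2}\theta(K_1(C))=0$. So condition (3) of Theorem \ref{TM} holds. For the last statement, recall that $\cZ$ is simple and monotracial, and that $\C\subset\cZ$ is a $KK$-equivalence.
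\end{proof}

The next result replaces the sequence of unitaries in the theorem of Hua and White \cite{HW} by a path.

\begin{cor}
Let $\mathcal M$ be a {\rm II}$_1$ factor with trace $\tau$. Let $\phi_1,\phi_2:C\to\mathcal M$ be unital nuclear monomorphisms with $\tau\circ\phi_1=\tau\circ\phi_2$. There is a norm continuous path of unitaries $\{u_t:t\in[0,\infty)\}\subset\mathcal M$ with
$$u_0=1\quad\text{and}\quad\lim_{t\to\infty}\|u_t^*\phi_1(c)u_t-\phi_2(c)\|=0\quad(c\in C).$$
\end{cor}

\begin{proof}
We have $K_1(\mathcal M)=0$, and $\rho_{\mathcal M}:K_0(\mathcal M)\to\R$ is bijective. So $\phi_1$ and $\phi_2$ agree on $K$-theory. The six-term sequence shows that $K_0(M_{\phi_1,\phi_2})\to K_0(C)$ is bijective and that
$$0\to K_0(\mathcal M)\to K_1(M_{\phi_1,\phi_2})\to K_1(C)\to0$$
is exact. The rotation map restricts to $\rho_{\mathcal M}$ on the first term, so its kernel maps bijectively onto $K_1(C)$. Theorem \ref{TM} applies. The path can start at $1$ because $U(\mathcal M)$ is connected.
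\end{proof}

\begin{cor}
Let $A$ be as in Theorem \ref{simple}, for instance $A=C_r^*(\mathbb F_n)$ with $n\geq2$. Let $v_1,v_2\in A$ be unitaries with spectrum $\T$. There is a continuous path of unitaries $u_t\in A$ with $u_t^*v_1u_t\to v_2$ if and only if the following two conditions hold.
\begin{itemize}
\item[\rm(1)] $\tau(v_1^m)=\tau(v_2^m)$ for all $m\geq1$ and $\tau\in T(A)$.
\item[\rm(2)] For some $k$, there is a path of unitaries $\zeta$ from $v_1\oplus1_k$ to $v_2\oplus1_k$ with $\Delta_\tau(\zeta)=0$ for all $\tau\in T(A)$.
\end{itemize}
\end{cor}

\begin{proof}
Necessity is shown in the proof of Proposition \ref{nec}. For sufficiency take $C=C(\T)$. The generator $[1]$ of $K_0(C)$ lifts to $[1]$, and $\zeta$ lifts the generator of $K_1(C)$ to $\ker R_{\phi_1,\phi_2}$. Both groups are free, so condition (3) of Theorem \ref{TM} holds.
\end{proof}

\end{document}
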